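\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A universal curvature bound]{A Universal Bound for the Minimal Weil-Petersson Holomorphic Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wolf and Wu proved that at a sufficiently thick closed hyperbolic surface, some Weil-Petersson holomorphic sectional curvature lies below a negative constant independent of the genus. We give a short proof, which improves the constant to $-\frac{9}{28\pi}$ and applies to every closed hyperbolic surface, thick or not. The idea is to square a quadratic differential and to count quadratic and quartic differentials by the Riemann-Roch theorem.
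\end{abstract}

\maketitle

\section{Introduction}

Fix a genus $g\geq 2$, and give the Teichm\"uller space $\Teich(S_g)$ of the closed oriented surface $S_g$ its Weil-Petersson metric. Tromba \cite{Tro86} and Wolpert \cite{Wol86} computed the curvature tensor of this metric and showed that all holomorphic sectional curvatures $K(\mu)$ are at most $-\frac{1}{2\pi(g-1)}$. This bound tends to zero with growing genus, which leaves room for the metric to become flat in some regions as $g\to\infty$.

Wolf and Wu \cite[Theorem 1.1]{WW18} ruled this out at surfaces of large injectivity radius. They found constants $\iota_0$ and $C<0$, independent of $g$, such that every $X\in\Teich(S_g)$ with $\inj(X)>\iota_0$ has a tangent vector $\mu_X$ with $K(\mu_X)\leq C$. This answered a question of Mirzakhani. The purpose of this note is to give a simpler proof of their theorem, in the following stronger form.

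\begin{theorem}\label{thm:main}
For every $g\geq 2$ and every $X\in\Teich(S_g)$, there is a nonzero $\mu_X\in T_X\Teich(S_g)$ whose Weil-Petersson holomorphic sectional curvature satisfies
\[
K(\mu_X)\leq -\frac{9}{28\pi}.
\]
\end{theorem}

The constant is about $-0.102$. The explicit constant of \cite[Theorem 1.9]{WW18} is about $-0.0012$; see Remark \ref{rem:constants}.

\subsection{Pinched bounds on thick surfaces.}
On thick surfaces, a lower bound independent of the genus is known from work of Huang \cite{Hua07} and Teo \cite{Teo09}. In terms of Teo's function
\[
C(r)=\Big(\frac{4\pi}{3}\big(1-\sech^6(r/2)\big)\Big)^{-1},
\]
we obtain the following version of \cite[Corollary 1.10]{WW18}.

\begin{corollary}\label{cor:pinched}
For every $X\in\Teich(S_g)$,
\[
-2\,C(\inj(X))\leq\min_{\mu\neq0}K(\mu)\leq-\frac{9}{28\pi}.
\]
In particular, the minimum lies in $[-\frac{2}{\pi},-\frac{9}{28\pi}]$ once $\inj(X)$ exceeds a universal constant.
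\end{corollary}

The paper \cite{WW18} also contains an independent study of the curvature operator, which we do not revisit.

\subsection{Earlier proofs.}
The proof in \cite{WW18} takes for $\mu_X$ the Beltrami differential of the Poincar\'e series $\sum_{\gamma}\gamma'(z)^2$. A subharmonicity argument going back to Ahlfors shows that on a sufficiently thick surface the identity term dominates near the origin, and gives bounds for the supremum and the $L^2$ norm of $\mu_X$. A mean value inequality on an embedded ball then bounds the $L^4$ norm from below. Finally, Wolf's inequality \cite[Lemma 5.1]{Wolf12} converts this into a curvature bound.

Wu \cite{Wu17} refined the construction so that it needs only one large embedded ball, and deduced a uniform negative upper bound for the minimal sectional curvature at random surfaces of large genus. He also reports Wolpert's observation that \cite[Chapter 8, \S 2]{Wol10} gives another construction of a suitable differential on very thick surfaces. Whether such a curvature bound holds at every point of moduli space is recorded as unknown in the introduction of \cite{Wu17}. Theorem \ref{thm:main} shows that it does.

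\subsection{Discussion of the method.}
For a quadratic differential $\varphi$, the fourth power of the $L^4$ norm of $\varphi$ is the square of the $L^2$ norm of the quartic differential $\varphi^2$. We may therefore bound it from below using the value of $\varphi^2$ at a single point and the Bergman function of quartic differentials. We never estimate a Bergman function at any particular point: only its integral matters, and this is a dimension. So the proof needs no Poincar\'e series, no mean value inequality and no embedded ball. One integration by parts then takes us from the $L^4$ norm to the curvature. In return, our $\mu_X$ is given as a maximizer rather than by a series.

Several ingredients are familiar. The extremal property of the Bergman function is classical; for its use in Weil-Petersson geometry see Bridgeman and Wu \cite[Proposition 4.1]{BW21}. Averaging the Bergman function of quadratic differentials underlies the scalar curvature bounds of \cite{Wol86} and \cite[\S 2]{WW18}. Proposition \ref{prop:D} is an integrated counterpart of Wolf's inequality, with $\frac12$ in place of $\frac13$, and it starts from the same differential identity. Integral identities such as \eqref{eq:energy} also occur in the spectral bootstrap \cite{Bon22,KMP24}. The step that we have not found in the literature is the comparison of two Bergman functions in Proposition \ref{prop:L4}.

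\subsection{Plan of the paper.}
Section \ref{s:prelim} fixes notation and states the facts that we quote. Section \ref{s:estimates} proves the two estimates, and Section \ref{s:proofs} deduces Theorem \ref{thm:main} and Corollary \ref{cor:pinched}.

\section{Notation and Preliminaries}\label{s:prelim}

\subsection{Holomorphic differentials.}
Write the hyperbolic metric of $X\in\Teich(S_g)$ locally as $\sigma|dz|^2$, with $z=x+iy$. Its area element is $dA=\sigma\,dx\,dy$ and its Laplacian is $\Delta=\sigma^{-1}(\partial_x^2+\partial_y^2)$. That the curvature is $-1$ means that $\Delta\log\sigma=2$ in each chart.

Let $H_k$ be the space of holomorphic $k$-differentials $s=s(z)\,dz^k$ on $X$, with pointwise and $L^2$ norms
\[
|s|_\sigma=\frac{|s(z)|}{\sigma^{k/2}},\qquad \|s\|^2=\int_X|s|_\sigma^2\,dA.
\]
The Gauss-Bonnet and Riemann-Roch theorems give
\begin{equation}\label{eq:count}
\Area(X)=4\pi(g-1),\qquad \dim H_2=3(g-1),\qquad \dim H_4=7(g-1).
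\end{equation}
For $k=2,4$, choose an orthonormal basis $\{s_i\}$ of $H_k$ and define the \emph{Bergman function} $B_k=\sum_i|s_i|_\sigma^2$.

\begin{lemma}\label{lem:bergman}
We have $\int_XB_k\,dA=\dim H_k$, and for every $p\in X$,
\[
B_k(p)=\max\{|s(p)|_\sigma^2:\ s\in H_k,\ \|s\|=1\}.
\]
\end{lemma}

\begin{proof}
Each basis element contributes $1$ to the integral. In a chart at $p$, the maximum of $|\sum_ia_is_i(p)|^2$ subject to $\sum_i|a_i|^2=1$ is $\sum_i|s_i(p)|^2$, by the Cauchy-Schwarz inequality and its equality case.
\end{proof}

\subsection{The curvature formula.}
A tangent vector at $X$ is a harmonic Beltrami differential $\mu=\overline{\varphi}/\sigma$ with $\varphi\in H_2$. Thus $|\mu|=|\varphi|_\sigma$ and $\|\mu\|_{WP}=\|\varphi\|$. Let
\[
D=-2(\Delta-2)^{-1}=(1-\tfrac12\Delta)^{-1}.
\]
The only result of Weil-Petersson geometry that we use is the following formula, normalized as in \cite{WW18}.

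\begin{theorem}[Tromba \cite{Tro86}, Wolpert \cite{Wol86}]\label{thm:TW}
If $\|\mu\|_{WP}=1$, then
\[
K(\mu)=-2\int_XD(|\mu|^2)\,|\mu|^2\,dA.
\]
\end{theorem}

\section{Two estimates on harmonic Beltrami differentials}\label{s:estimates}

\subsection{A differential with large $L^4$ norm.}

\begin{proposition}\label{prop:L4}
There is a $\mu\in T_X\Teich(S_g)$ with $\|\mu\|_{WP}=1$ and
\[
\int_X|\mu|^4\,dA\geq\frac{9}{28\pi}.
\]
\end{proposition}

\begin{proof}
Let $M$ be the maximum of $\int_X|\varphi|_\sigma^4\,dA=\|\varphi^2\|^2$ on the unit sphere of $H_2$, which is compact. Given $p\in X$, Lemma \ref{lem:bergman} provides a unit vector $\varphi\in H_2$ with $|\varphi(p)|_\sigma^2=B_2(p)$. Applying the same lemma to $\varphi^2\in H_4$, we get
\[
B_2(p)^2=|\varphi^2(p)|_\sigma^2\leq\|\varphi^2\|^2\,B_4(p)\leq M\,B_4(p).
\]
Hence $B_2^2\leq MB_4$ on all of $X$. Integrating, and using the Cauchy-Schwarz inequality and \eqref{eq:count},
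\[
7(g-1)M\geq\int_XB_2^2\,dA\geq\frac{\big(\int_XB_2\,dA\big)^2}{\Area(X)}=\frac{9(g-1)}{4\pi}.
\]
So $M\geq\frac{9}{28\pi}$, and we take $\mu=\overline{\varphi}/\sigma$ for a $\varphi$ attaining $M$.
\end{proof}

\subsection{A lower bound for the operator $D$.}

\begin{proposition}\label{prop:D}
Let $\mu=\overline{\varphi}/\sigma$ be a nonzero harmonic Beltrami differential, and put $f=|\mu|^2$. Then
\[
\int_XD(f)\,f\,dA\geq\frac12\int_Xf^2\,dA.
\]
\end{proposition}

\begin{proof}
The function $f=|\varphi|^2/\sigma^2$ is smooth on $X$. Away from the finitely many zeros of $\varphi$ we have $\Delta\log f=-2\Delta\log\sigma=-4$, that is,
\[
f\Delta f-|\nabla f|^2=-4f^2.
\]
By continuity this holds on all of $X$, and integration by parts yields
\begin{equation}\label{eq:energy}
\int_X|\nabla f|^2\,dA=2\int_Xf^2\,dA.
\end{equation}
On smooth real functions, consider the inner product
\[
E(u,v)=\int_X\big(uv+\tfrac12\langle\nabla u,\nabla v\rangle\big)\,dA=\int_X(D^{-1}u)\,v\,dA.
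\]
By \eqref{eq:energy}, $E(f,f)=2\int_Xf^2\,dA$. The Cauchy-Schwarz inequality for $E$ now gives
\begin{align*}
\Big(\int_Xf^2\,dA\Big)^2=E(Df,f)^2&\leq E(Df,Df)\,E(f,f)\\
&=2\int_XD(f)\,f\,dA\int_Xf^2\,dA.
\end{align*}
Divide by $2\int_Xf^2\,dA$.
\end{proof}

\section{Holomorphic lines of uniformly negative curvature}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu_X$ be the unit vector given by Proposition \ref{prop:L4}. By Theorem \ref{thm:TW} and Proposition \ref{prop:D},
\[
K(\mu_X)=-2\int_XD(|\mu_X|^2)\,|\mu_X|^2\,dA\leq-\int_X|\mu_X|^4\,dA\leq-\frac{9}{28\pi}.\qedhere
\]
\end{proof}

The injectivity radius enters only in the lower bound of the corollary. For completeness we include the known argument, whose pointwise estimate is \cite[Proposition 3.1]{Teo09}.

\begin{proof}[Proof of Corollary \ref{cor:pinched}]
The upper bound is Theorem \ref{thm:main}. For the lower bound, let $\mu=\overline{\varphi}/\sigma$ be a unit vector, let $p\in X$, and put $r=\inj(X)$. Lift to the unit disk, where $\sigma=4(1-|z|^2)^{-2}$, so that $p$ lifts to $0$. The disk $|z|<\tanh(r/2)$ embeds in $X$, and the mean of $|\varphi|^2$ on each circle about $0$ is at least $|\varphi(0)|^2=16|\mu(p)|^2$. Hence
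\[
1=\|\mu\|_{WP}^2\geq4|\mu(p)|^2\int_{|z|<\tanh(r/2)}(1-|z|^2)^2\,dx\,dy=\frac{|\mu(p)|^2}{C(r)}.
\]
Since $\Delta\leq0$, the operator $D$ has norm at most $1$ on $L^2(X)$. Theorem \ref{thm:TW} then gives
\[
-K(\mu)\leq2\int_X|\mu|^4\,dA\leq2\sup_X|\mu|^2\leq2\,C(r).
\]
The last assertion follows because $2\,C(r)\to\frac{3}{2\pi}<\frac{2}{\pi}$ as $r\to\infty$.
\end{proof}

\begin{remark}\label{rem:constants}
The explicit bound of \cite[Theorem 1.9]{WW18} is $-\frac{81C_0}{6400\pi^2}$, where $C_0=\frac{2}{3C(1)^2V}$ and $V$ is the area of a hyperbolic disk of radius $1$. Since $C(1)>\frac{3}{4\pi}$ and $V>\pi$, we have $C_0<\frac{32\pi}{27}$, and so
\[
\frac{81C_0}{6400\pi^2}<\frac{3}{200\pi}<\frac{9}{28\pi}.
\]
Thus Theorem \ref{thm:main} contains that statement as well.
\end{remark}

\end{document}
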